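\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nd}{\noindent}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Parameter-free ground state ansatz with guaranteed accuracy for all even single-well potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\nd The virial ansatz of Flego, Plastino and Plastino expresses the ground state of an even potential by a quadrature, with no adjustable parameters. Its relative energy error, however, grows without bound with the degree of the potential. We construct a sequence of parameter-free wave functions $\psi_n$, also given by quadratures, whose accuracy is guaranteed independently of the potential. For every continuous even single well, the energy of $\psi_n$ ($n\ge1$), measured from the bottom of the well, obeys $0\le E_n-E\le\frac{9}{25}\,2^{-2^n}E_n$. The logarithmic derivative is reproduced at every point with relative error at most $\frac35\,2^{-2^{n-1}}$. No convexity, smoothness, growth or weak-coupling condition is needed.
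\end{abstract}

\section{Introduction}

\nd An approximate wave function is most useful when it can be written down from the potential alone and its error is known beforehand. Flego, Plastino and Plastino (FPP) met the first requirement \cite{FPP}. From the link between Fisher's information measure and the virial theorem they obtained, for an even potential $U$, the ground state ansatz
\be\label{FPP}
\psi_A(x)=\exp\Big\{-\int_0^{|x|}\sqrt{s\,U'(s)}\,ds\Big\}.
\ee
It makes sense whenever $xU'\ge0$, that is, for single wells. It is exact for the harmonic oscillator and gives the quartic oscillator's energy to about $3\%$ or better. Flego later extended it to the excited states of symmetric convex potentials and tested it on pure powers \cite{Flego}. As we show in Section 5, its error is not bounded even among pure powers.

\nd More accurate constructions are available. Turbiner and del Valle \cite{TdV} have a closed formula for the quartic oscillator with two variational parameters, whose energy error of $10^{-9}$--$10^{-10}$ is established numerically. The iteration of Friedberg and Lee \cite{FL} converges provided that the trial function satisfies a monotonicity condition. Newton's method for the Riccati equation, known as quasilinearization \cite{BK,M,KM,LMT}, converges quadratically from a sufficiently good initial guess. The same step is the policy iteration of control theory \cite{Howard}, and it has recently been recast in supersymmetric language \cite{twist}. Liverts, Mandelzweig and Tabakin \cite{LMT} carried it out by quadratures for the quartic oscillator, and remarked that quadratic convergence of the energies had not been proved.

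\nd Estimates that hold for all potentials of a class are, in turn, only of order-of-magnitude type. Georgiev, Mukherjee and Steinerberger \cite{GMS} fix the lowest eigenvalue of a single well up to a universal factor. Otelbaev's local averages, developed by Chernyavskaya and Shuster \cite{CS}, give bounds with absolute constants for the solutions of $\phi''=q\phi$ with $q\ge0$. In the ground state problem, however, $q$ changes sign and contains the unknown energy.

\nd Here we obtain high accuracy and universality together. The Newton step is taken from the above literature, and the use of a local length follows Otelbaev. Our contribution consists of two estimates. The first determines the logarithmic derivative of the ground state at every point, within a factor $8/3$, from the potential alone. The second shows that from this starting point each Newton step squares the relative error, up to an absolute constant. To our knowledge, this is the first construction by quadratures with a proved doubly exponential error bound that is the same for all even single wells.

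\section{Basic ideas}

\nd Let $U$ be continuous, even, non-decreasing for $x\ge0$ and not constant. We call such a potential an {\it even single well}, and choose the energy origin so that $U(0)=0$. With unit mass and $\hbar=1$ the ground state satisfies
\be\label{SE}
-\psi''+V\psi=\varepsilon\psi,\qquad V=2U,\qquad \varepsilon=2E .
\ee
It exists, is even and positive, and has $0<\varepsilon<V(\infty)\le\infty$. (For bounded $V$, recall that every attractive well binds in one dimension \cite{Simon}.) We set $\psi(0)=1$ and work on $x\ge0$. The function $y=-\psi'/\psi$ is continuously differentiable and obeys the Riccati equation
\be\label{Ric}
y'=y^2+\varepsilon-V,\qquad y(0)=0 .
\ee

\medskip
\nd{\bf Shape of the exact solution}
\medskip

\nd Two elementary properties of $y$ will be needed.

\medskip
\nd (P1) {\it For $x>0$, $y$ is positive and non-decreasing.}

\nd There is an $x_0>0$ with $V<\varepsilon$ on $[0,x_0)$ and $V\ge\varepsilon$ afterwards. Thus $\psi'<0$ on $(0,x_0]$. Beyond $x_0$, $\psi$ is convex, positive and square integrable, so $\psi'$ stays negative and $y>0$. Suppose now that $y'(x_1)<0$. As long as $y'$ remains negative, both $y^2$ and $-V$ are non-increasing, so (\ref{Ric}) gives $y'\le y'(x_1)$. This inequality therefore persists for all $x>x_1$ and makes $y$ negative, which is impossible.

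\medskip
\nd (P2) {\it If $0<x<L$ and $y(x)\le 2x/(L^2-x^2)$, then $y(s)\le1/(L-s)$ for $x\le s<L$.}

\nd Put $\phi=L^2-s^2$, $v=2s/\phi$ and $W=\psi\phi\,(y-v)$. Then $W(0)=0$ and
\[
W'=\psi\phi\,\Big[\varepsilon-V-\frac{2}{L^2-s^2}\Big].
\]
The bracket is decreasing. Since $W(x)\le0$, the bracket is non-positive somewhere in $(0,x)$, hence on all of $[x,L)$. On that interval $W\le0$, so $y\le v\le1/(L-s)$.

\section{Fisher measure and the quasilinear step}

\nd We describe a trial state by a function $w$, continuous and positive for $x>0$:
\be\label{trial}
\psi_w(x)=\exp\Big\{-\int_0^{|x|}w(s)\,ds\Big\},\qquad f=\psi_w^2,\qquad
\av{G}=\frac{\int_0^\infty Gf\,ds}{\int_0^\infty f\,ds}.
\ee
After normalization, $f$ is the probability density function (PDF). Its Fisher measure is $I=4\av{w^2}$, and the energy of the state is
\be\label{Ew}
E_w=\tfrac12\av{w^2+V}=\tfrac18I+\av U .
\ee
For $0<\tau<1$ we call $w$ {\it $\tau$-accurate} if
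\be\label{acc}
|y(x)-w(x)|\le\tau\,w(x)\qquad\text{for all }x>0 .
\ee
Assume this for the rest of the section. By (P1), $f$ is integrable. Write
\be\label{g}
\delta=w-y,\qquad g=2wy-y^2=w^2-\delta^2\ \ge\ (1-\tau^2)\,w^2 .
\ee
From (\ref{Ric}) and $f'=-2wf$ we get
\be\label{yf}
(yf)'=-(g+V-\varepsilon)f .
\ee
Since $yf\ge0$, integration gives $\int_0^X(g+V)f\le\varepsilon\int_0^\infty f$ for every $X$. Hence $gf$, $Vf$ and $w^2f$ are integrable, however fast $V$ grows, and $yf$ has a limit at infinity. The limit is zero, because $\int_0^\infty yf\le(1+\tau)\int_0^\infty wf=(1+\tau)/2$. It follows that $\av{g+V}=\varepsilon$, or
\be\label{relF}
E_w-E=\tfrac12\av{\delta^2}\le\tfrac18\,\tau^2I .
\ee
The equality is the familiar ground state representation: the energy error is one eighth of the Fisher information of the trial PDF relative to the exact one.

\nd Next introduce the linear operation
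\be\label{T}
(TG)(x)=\frac1{f(x)}\int_x^\infty\big(G-\av G\big)f\,ds .
\ee
The Newton, or quasilinear, step \cite{BK,LMT} replaces $w$ by
\be\label{step}
w^+=T(w^2+V).
\ee
This function solves (\ref{Ric}) with $y^2$ linearized about $w$ and $\varepsilon$ replaced by $2E_w$. Equation (\ref{yf}) says that $y=T(g+V)$, and so
\be\label{err}
w^+-y=T(\delta^2).
\ee
Let $\av G_<$ and $\av G_>$ be the $f$-weighted means of $G$ over $(0,x)$ and $(x,\infty)$. Splitting $\av G$ into these two parts gives
\be\label{split}
TG=\Theta\,\big(\av G_>-\av G_<\big),\qquad
\Theta(x)=\frac{\int_0^xf\ \int_x^\infty f}{f(x)\int_0^\infty f}\le\int_x^\infty\frac{f(s)}{f(x)}\,ds .
\ee
Because $V$ is non-decreasing, $TV\ge0$. Therefore
\be\label{Tg}
Tg\le y .
\ee
It is this inequality that will remove the potential from the error estimates.

\section{Present results}

\subsection{Inferring the PDF for even single wells}

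\nd For $x>0$ and a length $\ell>0$ put $\mu=\min(x/\ell,1)$ and $Z=\int_0^\mu(1-t)^2dt$. We average the potential to the right and to the left of $x$:
\be\label{Apm}
A_+=3\int_0^1(1-t)^2\,V(x+\ell t)\,dt,\qquad
A_-=\frac1Z\int_0^\mu(1-t)^2\,V(\ell t)\,dt .
\ee
Let $D(x,\ell)=A_+-A_-$. The {\it local length} $\ell(x)$ is the root of
\be\label{ell}
\ell^2\,D(x,\ell)=2 ,
\ee
which is shown below to be unique. With $\ell=\ell(x)$ and the corresponding $\mu$, define
\be\label{seed}
u(x)=\frac{2\mu}{(1+2\mu)\,\ell},\qquad w_0(x)=\frac{11}{6}\,\sup_{0<s\le x}u(s).
\ee
The ansatz of order $n=0,1,2,\dots$ is then given by the quadratures
\begin{align}
\psi_n(x)&=\exp\Big\{-\int_0^{|x|}w_n\,ds\Big\},\qquad
E_n=\frac{\int_0^\infty(w_n^2+V)\,\psi_n^2\,ds}{2\int_0^\infty\psi_n^2\,ds},\label{psin}\\
w_{n+1}(x)&=\frac1{\psi_n^2(x)}\int_x^\infty\big(w_n^2+V-2E_n\big)\,\psi_n^2\,ds .\label{wn}
\end{align}
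Nothing in these formulas is fitted or optimized. We write $I_n$ for the Fisher measure of the PDF of $\psi_n$.

\medskip
\nd{\bf Main result.} {\it Let $\tau_0=5/11$ and $\tau_n=\frac35\,2^{-2^{n-1}}$ for $n\ge1$. For every even single well, (\ref{ell})--(\ref{wn}) are well defined, and for all $n\ge0$ and $x>0$}
\begin{gather}
|y(x)-w_n(x)|\le\tau_n\,w_n(x),\label{R1}\\
\psi_n(x)^{1+\tau_n}\le\psi(x)\le\psi_n(x)^{1-\tau_n},\label{R2}\\
0\le E_n-E\le\tfrac18\,\tau_n^2\,I_n\le\tau_n^2\,E_n .\label{R3}
\end{gather}
{\it For $n\ge1$ one also has}
\be\label{R4}
\|\psi_n-\psi\|_2\le\tfrac32\,\tau_n\,\|\psi\|_2 .
\ee

\nd The proof occupies the next three subsections.

\subsection{Accuracy of the starting function}

\nd We first check that (\ref{ell}) has exactly one root. We can write
\[
\ell D=\ell\,\big[A_+-V(x)\big]+\frac1Z\int_0^{\min(x,\ell)}\Big(1-\frac s\ell\Big)^2\big[V(x)-V(s)\big]\,ds .
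\]
Both terms are non-negative and non-decreasing in $\ell$, since $A_+$ and $1/Z$ are non-decreasing. Thus $\ell^2D$ is strictly increasing wherever it is positive. It is continuous and tends to $0$ as $\ell\to0$. It tends to infinity with $\ell$, because $D\to V(\infty)-x^{-1}\int_0^xV>0$. So $\ell(x)$ exists and is unique. It is continuous in $x$, as $D$ is jointly continuous.

\nd We now prove the two-sided estimate
\be\label{bracket}
u(x)\le y(x)\le\tfrac83\,u(x).
\ee
Fix $x$ and, for the moment, any $\ell>0$. Take $\ell$ as the unit of length, so that $\ell D$, $\ell^2D$ and $D$ coincide, $\mu=\min(x,1)$, and $\eta=\ell\,y(x)$ is the value of $y$ at $x$. Insert $V-\varepsilon=y^2-y'$ in (\ref{Apm}) and integrate $y'$ by parts. The result is
\begin{align}
A_+-\varepsilon&=3\eta-3+3\int_0^1\big[1-(1-t)\,y(x+t)\big]^2dt,\label{right}\\
\varepsilon-A_-&=\frac1Z\Big\{(1-\mu)^2\eta+\int_0^\mu z\,(2-z)\,dt\Big\},\qquad z=(1-t)\,y(t).\label{left}
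\end{align}
In (\ref{left}) we used $(1-\mu)^2y(\mu)=(1-\mu)^2\eta$, which holds because $\mu$ equals either $x$ or $1$. The sum of the two left-hand sides is $D$, so the unknown eigenvalue drops out. We shall also use the polynomial identities
\be\label{ids}
(1+2\mu)Z=\mu\big[1+\mu(1-\mu)(1-\tfrac23\mu)\big],\qquad
3Z+(1-\mu)^2=1+\mu(1-\mu)^2 ,
\ee
which follow from $Z=\mu-\mu^2+\mu^3/3$.

\medskip
\nd{\it Lower bound.} Take $\ell=\ell(x)$ and suppose that $\eta<2\mu/(1+2\mu)$. Then $\eta<2x/(1+2x)$, so (P2) applies with $L=x+1$. Together with (P1) it gives
\[
0\le1-(1-t)\,y(x+t)\le1-(1-t)\,\eta .
\]
By (\ref{right}), $A_+-\varepsilon\le3\eta-3+3(1-\eta+\eta^2/3)=\eta^2$. In (\ref{left}) we have $0\le z\le(1-t)\eta\le1$, and $z(2-z)$ increases on $[0,1]$. Replacing $z$ by $(1-t)\eta$ yields $\varepsilon-A_-\le\eta/Z-\eta^2$. Adding the two bounds, $2=D\le\eta/Z$. By (\ref{ids}), $\eta\ge2Z\ge2\mu/(1+2\mu)$, contrary to our supposition. Hence $y\ge u$.

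\medskip
\nd{\it Upper bound.} For any $\ell$ such that $\eta\le2$, (P1) gives $0\le z\le2$. Both integrals in (\ref{right}) and (\ref{left}) are then non-negative, and
\be\label{Dlow}
\ell^2D\ge3\eta-3+(1-\mu)^2\eta/Z .
\ee
The choice $\ell=2/y(x)$ has $\eta=2$ and gives $\ell^2D\ge3$. By monotonicity, $\ell(x)<2/y(x)$. So (\ref{Dlow}) also holds at $\ell=\ell(x)$, where it reads $\eta\le5Z/[3Z+(1-\mu)^2]$. With (\ref{ids}) and $\mu^2(1-\mu)\le4/27$,
\[
\frac yu\le\frac52\cdot\frac{1+\mu(1-\mu)(1-\frac23\mu)}{1+\mu(1-\mu)^2}
\le\frac52\Big[1+\frac{\mu^2(1-\mu)}3\Big]\le\frac52\cdot\frac{85}{81}<\frac83 .
\]
This proves (\ref{bracket}).

\nd Since $y$ is non-decreasing, (\ref{bracket}) remains true with $u(x)$ replaced by $\sup_{s\le x}u(s)$. Hence $6/11\le y/w_0\le16/11$. The function $w_0$ is therefore continuous, non-decreasing and $5/11$-accurate.

\subsection{Accuracy of one step}

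\nd Let $w$ be $\tau$-accurate and put $\kappa=1/(1-\tau^2)$. By (\ref{acc}) and (\ref{g}), the function
\[
Q=(\kappa-1)\,g-\delta^2=2\kappa\,wy-\kappa\,y^2-w^2
\]
is non-negative. Completing the square in two ways gives
\be\label{Q}
Q\le\kappa(\kappa-1)\,y^2,\qquad Q\le2(\kappa-\sqrt\kappa)\,wy .
\ee
Also, since $w\le y/(1-\tau)$,
\be\label{del}
\delta^2\le\frac{\tau^2}{1-\tau}\,wy\le\frac{\tau^2}{(1-\tau)^2}\,y^2 .
\ee
By (\ref{err}), $w^+-y=T(\delta^2)=(\kappa-1)Tg-TQ$. Apply (\ref{split}) to $\delta^2$ and to $Q$, discard their non-negative means over $(x,\infty)$, and use (\ref{Tg}). We arrive at
\be\label{key}
y-\Theta\,\av{\delta^2}_<\ \le\ w^+\ \le\ \kappa\,y+\Theta\,\av Q_< .
\ee
Only means over $(0,x)$ remain, and these are controlled by values at $x$.

\medskip
\nd{\it First step.} Suppose that $w$ is non-decreasing. Then (\ref{split}) gives $\Theta\le1/(2w(x))$, while $wy\le w(x)y(x)$ on $(0,x)$. From (\ref{Q})--(\ref{key}),
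\be\label{mono}
1-\frac{\tau^2}{2(1-\tau)}\le\frac{w^+}{y}\le2\kappa-\sqrt\kappa .
\ee
For $w_0$ we have $\tau=5/11$ and $\kappa=121/96$. The left side equals $107/132$, which exceeds $7/9$, and the right side is below $7/5$. Thus $5/7\le y/w_1\le9/7$. In particular, $w_1$ is $3/10$-accurate.

\medskip
\nd{\it Later steps.} We no longer assume that $w$ is monotone. By (P1), $w(s)\ge y(x)/(1+\tau)$ for $s\ge x$, so $\Theta\le(1+\tau)/(2y(x))$. Moreover $y^2\le y(x)^2$ on $(0,x)$. Now (\ref{Q})--(\ref{key}) give
\be\label{gen}
1-\frac{\tau^2(1+\tau)}{2(1-\tau)^2}\le\frac{w^+}{y}\le\frac1{1-\tau^2}\Big[1+\frac{\tau^2}{2(1-\tau)}\Big].
\ee
Let $\tau\le3/10$. The left side is positive, and
\begin{align*}
\frac y{w^+}-1&\le\frac{(1+\tau)\,\tau^2}{2(1-\tau)^2-\tau^2(1+\tau)}\le\frac{1.3}{0.863}\,\tau^2<\frac53\,\tau^2,\\
1-\frac y{w^+}&\le\frac{(3-2\tau)\,\tau^2}{2-2\tau+\tau^2}<\frac53\,\tau^2 .
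\end{align*}
The last inequality is equivalent to $5\tau^2-4\tau+1>0$, which always holds. So $w^+$, which is continuous and positive, is $\frac53\tau^2$-accurate. Since $\tau_1=3/10$ and $\tau_{n+1}=\frac53\tau_n^2$ for $n\ge1$, induction proves (\ref{R1}). The convergence of all the integrals in (\ref{psin}) and (\ref{wn}) then follows from Section 3.

\subsection{Energy and wave function}

\nd Integrating (\ref{R1}) from $0$ to $x$ gives (\ref{R2}). The bounds (\ref{R3}) follow from (\ref{relF}), (\ref{Ew}) and $U\ge0$.

\nd For (\ref{R4}), write $\psi=e^{-S}$, $\psi_n=e^{-S_n}$ and $\tau=\tau_n$. By (\ref{R2}), $|S-S_n|\le\tau S/(1-\tau)$ and $\min(S,S_n)\ge S/(1+\tau)$. The mean value theorem gives
\[
(\psi-\psi_n)^2\le\frac{\tau^2}{(1-\tau)^2}\,\Phi(S)\,e^{-2S},\qquad \Phi(S)=S^2e^{2\tau S/(1+\tau)} .
\]
Use $S$ as the integration variable, with $dx=dS/y$. The function $\Phi$ increases with $S$, while $1/y$ is non-increasing by (P1). Chebyshev's inequality for oppositely monotone functions, applied to the probability measure $2e^{-2S}dS$, yields
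\[
\frac{\int_0^\infty\Phi(S)\,e^{-2S}dx}{\int_0^\infty e^{-2S}dx}\le\int_0^\infty2\,\Phi(S)\,e^{-2S}dS=\frac{(1+\tau)^3}2 .
\]
For $\tau\le3/10$ one has $(1+\tau)^3/[2(1-\tau)^2]\le2.197/0.98<9/4$. This gives (\ref{R4}) and completes the proof of the main result.

\subsection{Harmonic oscillator (HO)}

\nd For $V=\omega^2x^2$ the exact solution is $y=\omega x$. As $x\to0$, $D\to\omega^2\ell^2/10$, so $y/u\to\sqrt5$. As $x\to\infty$, $D\sim\omega^2x^2$, so $y/u\to3/\sqrt2$. Both limits agree with (\ref{bracket}).

\nd The HO also shows that the order of the one-step estimate is optimal. For $w=cx$ one finds $T(x^2)=x/(2c)$, and therefore
\be
w^+=\frac{c^2+\omega^2}{2c}\,x,\qquad 1-\frac y{w^+}=\frac{(1-\omega/c)^2}{1+\omega^2/c^2}.
\ee
A small error $\tau$ becomes $\tau^2/2$ to leading order. In the rule $\tau\mapsto\frac53\tau^2$ the exponent thus cannot be raised, and the constant cannot be lowered below $1/2$.

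\nd The FPP ansatz is exact for the HO, a property that we have not required of $\psi_n$. For differentiable $U$ it is easily restored. Let $w_A=\sqrt{xU'}$, and let $\tilde w_n(x)$ be the point of the interval $[(1-\tau_n)w_n(x),(1+\tau_n)w_n(x)]$ nearest to $w_A(x)$. The interval contains $y(x)$, so
\be\label{clip}
|\tilde w_n-y|\le\min\big\{|w_A-y|,\ 2\tau_nw_n\big\}.
\ee
This variant is exact for the HO, and its logarithmic derivative is nowhere less accurate than that of (\ref{FPP}).

\section{Ground state of the general even anharmonic oscillator}

\nd Consider the family studied in \cite{FPP}, $U=\sum_{k=1}^Ma_{2k}x^{2k}$. The coefficients may have either sign, as long as $U'\ge0$ for $x\ge0$. The averages (\ref{Apm}) are elementary:
\begin{align}
A_+&=\sum_{k=1}^M2a_{2k}\sum_{j=0}^{2k}\binom{2k}{j}\frac{6\,x^{2k-j}\,\ell^j}{(j+1)(j+2)(j+3)},\label{polyp}\\
A_-&=\sum_{k=1}^M\frac{2a_{2k}\,(\mu\ell)^{2k}}{1-\mu+\mu^2/3}\Big[\frac1{2k+1}-\frac{2\mu}{2k+2}+\frac{\mu^2}{2k+3}\Big].\label{polym}
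\end{align}
So $\ell(x)$ and $u(x)$ are piecewise algebraic functions. The bounds (\ref{R1})--(\ref{R4}) hold with the same constants for all degrees and all such coefficients.

\subsection{Pure powers}

\nd No uniform bound of this kind holds for (\ref{FPP}). For $V=x^{2M}$ we have $w_A=\sqrt M\,x^M$ and $f=\exp[-2\sqrt M\,x^{M+1}/(M+1)]$. The energy of $\psi_A$ is then given by
\be
2E_A=(M+1)\av{x^{2M}}=\Big(\frac{M+1}{2\sqrt M}\Big)^{\frac{2M}{M+1}}\,
\frac{\Gamma\big(2-\frac1{M+1}\big)}{\Gamma\big(1+\frac1{M+1}\big)}\ \sim\ \frac M4\qquad(M\to\infty).
\ee
The trial function $\cos(\pi x/2)$, supported on $[-1,1]$, shows that $2E\le\pi^2/4+o(1)$. Consequently
\be
E_A/E\ge\big(1+o(1)\big)\,M/\pi^2\longrightarrow\infty .
\ee
By (\ref{R3}), on the other hand, $E_0/E\le121/96$ and $E_3/E<1.0015$ for every $M$.

\subsection{Quartic anharmonic oscillator}

\nd For $V=\omega^2x^2+\lambda x^4$ and $x\ge\ell$, equation (\ref{ell}) reads
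\be
\ell^2\Big[\omega^2\Big(x^2+\frac{x\ell}2\Big)+\lambda\Big(x^4+x^3\ell+\frac35x^2\ell^2+\frac15x\ell^3\Big)\Big]=2,
\ee
and $u=2/(3\ell)$. For $x<\ell$ one adds $\omega^2\ell^2/10+\lambda\ell^4/35-A_-$ inside the square bracket, and $u=2x/[\ell(\ell+2x)]$.

\nd The Table lists the guaranteed errors. Its entries are values of the proved bounds, rounded upwards, and do not come from a numerical solution.

\begin{center}
{\bf Table.} Upper bounds on the errors, valid for all $\omega$ and $\lambda\ge0$ (not both zero)\\ and for every other even single well.

\medskip
\begin{tabular}{||c||c|c|c||}
\hline\hline
$n$ & $\sup|1-y/w_n|$ & $\|\psi_n-\psi\|_2/\|\psi\|_2$ & $(E_n-E)/E$\\
\hline\hline
0 & 0.46 & -- & 0.27\\
1 & 0.30 & 0.45 & 0.099\\
2 & 0.15 & 0.23 & 0.024\\
3 & 0.038 & 0.057 & $1.5\times10^{-3}$\\
4 & $2.4\times10^{-3}$ & $3.6\times10^{-3}$ & $5.5\times10^{-6}$\\
5 & $9.2\times10^{-6}$ & $1.4\times10^{-5}$ & $8.4\times10^{-11}$\\
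6 & $1.4\times10^{-10}$ & $2.1\times10^{-10}$ & $2.0\times10^{-20}$\\
\hline\hline
\end{tabular}
\end{center}

\nd For comparison, the energies tabulated in \cite{FPP} for $\omega=1$ are too high by $0.82\%$, $2.1\%$, $2.8\%$ and $3.1\%$ at $\lambda=1$, $10$, $100$ and $1000$. The bound for $n=3$ is below all four. At weak coupling the FPP values are better than our low-order bounds, and (\ref{clip}) retains that accuracy in the logarithmic derivative. For $n=5$ the guaranteed energy error is below the $10^{-9}$--$10^{-10}$ found numerically in \cite{TdV} with two optimized parameters. For $n=6$ it is comparable to the twenty digits that quasilinearization has been observed to reach in particular cases \cite{LMT}.

\section{Conclusions}

\nd The ground state of every even single well has been obtained by a parameter-free sequence of quadratures, with errors that are known in advance and do not depend on the potential. A relative energy accuracy $\epsilon$ requires at most $\log_2\log_2(1/\epsilon)+O(1)$ steps, with an absolute constant. This holds for shallow wells, non-convex wells and arbitrarily steep walls alike, whereas the error of the virial ansatz (\ref{FPP}) is unbounded on the same class.

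\nd The price is that $\psi_n$ involves nested integrals, assumed here to be evaluated exactly, so it is less compact than the closed formulas of \cite{FPP,TdV}. The uniform relative bound (\ref{R2}) concerns $\ln\psi$; for $\psi$ itself it gives $|\ln(\psi/\psi_n)|\le\tau_n\ln(1/\psi_n)$, which weakens in the far tail. Excited states, double wells and asymmetric potentials are not covered, because the proof relies on (P1) and on the monotonicity of $V$.

\end{document}
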